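# Excision in Hopf cyclic homology by contracting the first run

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the two excision theorems of Kaygun and Khalkhali for Hopf cyclic (co)homology. The obstruction to excision is a complex indexed by words in two letters. We contract it by applying the bar homotopy to the first run of one letter. The proof also removes several hypotheses, including finite projective dimension of the coefficients.

## 1. Introduction

Throughout, $k$ is a field of any characteristic, $B$ is a Hopf algebra over $k$ with bijective antipode $S$, and $X$ is a stable anti-Yetter–Drinfeld module. Algebras need not be unital, and coalgebras need not be counital. The definitions are recalled in §2 and §4.

**Theorem 1.** *Let $0\to K\to C\to D\to 0$ be an exact sequence of $B$-module coalgebras that splits as a sequence of $B$-modules. If $K$ is a projective $B$-module and $D$ is H-counital, there is a long exact sequence*
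$$\cdots\to HC^n(K;X)\to HC^n(C;X)\to HC^n(D;X)\to HC^{n+1}(K;X)\to\cdots .$$
*The same holds in Hochschild and periodic cyclic cohomology.*

**Theorem 2.** *Let $0\to I\to A\to Q\to 0$ be an exact sequence of $B$-comodule algebras that splits as a sequence of $B$-comodules. If $Q$ is an injective $B$-comodule and $I$ is H-unital, there is a long exact sequence*
$$\cdots\to HC_n(I;X)\to HC_n(A;X)\to HC_n(Q;X)\to HC_{n-1}(I;X)\to\cdots .$$
*The same holds in Hochschild and periodic cyclic homology.*

### The theorems of Kaygun and Khalkhali

Theorem 4.11 of [KK] gives the Hochschild and cyclic sequences of Theorem 1 under the following hypotheses:

- $C$ is counital;
- $K$, $C$ and $D$ are H-counital;
- $C$ and $D$ are $B$-projective;
- $X$ has finite projective dimension.

Since $D$ is projective, the sequence splits. Then $K$ is a summand of $C$, so it is projective. Thus Theorem 1 contains that result.

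Theorem 7.7 of [KK] gives the Hochschild and cyclic sequences of Theorem 2 when $A$ is unital, $I$ is H-unital, and $I$ and $A$ are "co-projective". That word is defined there to mean projective as a comodule, but it is also applied to cofree comodules, which are injective. Under either reading $I$ and $A$ are injective, because every projective comodule over a Hopf algebra is injective [AC]. So the sequence splits, and the summand $Q$ of $A$ is injective. Thus Theorem 2 contains that result.

### Earlier proofs

For $B=X=k$, Theorem 2 is Wodzicki's excision theorem [W], which he proved by spectral sequences. Its coalgebra version is due to Farinati and Solotar (see [KK, §1]).

The simplest proof of Wodzicki's theorem that I know is that of Guccione and Guccione [GG]. Meyer [M] extends it to exact symmetric monoidal categories, and Hennion [H, §1.2] to dg algebras. It passes through the Hochschild complexes of $A$ with coefficients in $I$ and in $Q$, and proves two comparison theorems. The first uses a filtration by subcomplexes. The second uses a tower of quotients, and applies the first, with an auxiliary bimodule, to each layer. Braunling [Br] gives an elementary explicit argument for cyclic homology, assuming characteristic zero and local one-sided units.

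For the Hopf cyclic theorems I know only the proof in [KK], which has a similar architecture. It uses twisted Hochschild complexes with bicomodule coefficients, three filtrations (4.4–4.6), and a hyper-Tor spectral sequence (4.3). The dimension hypothesis on $X$ is there to make that spectral sequence converge.

### What is new

The proof below contracts a single complex directly. It needs no bi(co)module coefficients, intermediate complexes, comparison theorems or spectral sequences. One inspection of the cofaces treats the Hochschild and bar differentials together. This shortens the argument even for $B=k$.

Apart from the definition of the theory, the Hopf algebra enters only through Lemma 3 and its dual. The bar complex always occurs next to a projective factor (injective, in the dual case), so it can be contracted before $X$ is introduced. This is why no dimension hypothesis on $X$ is needed. For example, Theorem 1 allows $X=k$ over the group algebra of a finite group whose order is divisible by the characteristic. Counitality of $C$, H-counitality of $K$ and $C$, and unitality of $A$ are also unnecessary.

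The ingredients have precedents. Counting the factors outside the ideal is Wodzicki's idea, and fixing the position of a block of ideal factors comes from [GG]. The isomorphisms in Lemmas 3 and 4 are the standard ones for Hopf modules. Inverting "identity plus nilpotent" is the simplest case of homological perturbation.

## 2. Definitions

Tensor products over $k$ carry the diagonal action or coaction. The space $X$ is a left $B$-module and a left $B$-comodule such that, for $g\in B$ and $x\in X$,
$$(gx)_{(-1)}\otimes (gx)_{(0)}=g_{(1)}x_{(-1)}S^{-1}(g_{(3)})\otimes g_{(2)}x_{(0)},\qquad x_{(-1)}x_{(0)}=x .$$
For a left $B$-module $V$ put
$$T(V)=k\otimes_B(V\otimes X).$$
This is an additive functor of $V$.

A *$B$-module coalgebra* is a left $B$-module $C$ with a coassociative $B$-linear map $\Delta\colon C\to C\otimes C$. Put $CM^n(C)=T(C^{\otimes n+1})$ for $n\ge0$. The cyclic operator and the cofaces $CM^n\to CM^{n+1}$ are
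$$\tau(c^0\otimes\cdots\otimes c^n\otimes x)=c^1\otimes\cdots\otimes c^n\otimes x_{(-1)}c^0\otimes x_{(0)},$$
$$\partial_i=T(1^{\otimes i}\otimes\Delta\otimes 1^{\otimes n-i})\quad(0\le i\le n),\qquad \partial_{n+1}=\tau\partial_0 .$$
The conditions on $X$ ensure that these maps are well defined and satisfy the cocyclic identities [HKRS, K]. No counit is involved, since we omit codegeneracies. This is the object $\mathbb{CM}^c_*(C,B,X)$ of [KK], with $X$ written last.

The bar and Hochschild differentials on $CM^n$ are
$$b'=\sum_{i=0}^{n}(-1)^i\partial_i,\qquad b=b'+(-1)^{n+1}\partial_{n+1}.$$
Cyclic cohomology $HC^*(C;X)$ is the total cohomology of the usual first-quadrant bicomplex. Its columns have differentials $b,-b',b,-b',\dots$. Its horizontal maps alternate between $1-\lambda$ and $\sum_{i=0}^n\lambda^i$, where $\lambda=(-1)^n\tau$.

Hochschild cohomology is computed by the first column or, in another convention, by the first two columns. The proof covers both. Periodic cyclic cohomology is obtained by continuing the columns to the left and totalizing with direct sums.

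A coalgebra $D$ is *H-counital* if its bar complex
$$\mathrm{Bar}(D)\colon\quad 0\to D\xrightarrow{\ \delta\ }D^{\otimes2}\xrightarrow{\ \delta\ }D^{\otimes 3}\to\cdots$$
is acyclic. Here $\delta=\sum_{i=0}^{r-1}(-1)^i\,1^{\otimes i}\otimes\Delta\otimes1^{\otimes r-1-i}$ on $D^{\otimes r}$.

## 3. Proof of Theorem 1

**Lemma 3.** *If $E$ is an acyclic complex of $B$-modules and $P$ is a projective $B$-module, then $P\otimes E$ and $E\otimes P$ have $B$-linear contracting homotopies.*

*Proof.* Contractibility passes to direct sums and summands, so we may take $P=B$. Let $E_0$ be $E$ with the trivial action. It is contractible because $k$ is a field. The maps
$$B\otimes E_0\to B\otimes E,\quad g\otimes e\mapsto g_{(1)}\otimes g_{(2)}e,$$
$$E_0\otimes B\to E\otimes B,\quad e\otimes g\mapsto g_{(1)}e\otimes g_{(2)}$$
are isomorphisms of complexes of $B$-modules. Their inverses are $g\otimes e\mapsto g_{(1)}\otimes S(g_{(2)})e$ and $e\otimes g\mapsto S^{-1}(g_{(1)})e\otimes g_{(2)}$. ∎

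### Step 1. Reduction to mixed words

Fix a $B$-linear splitting $C=K\oplus D$. Read a word in the letters $K,D$ as the corresponding tensor product. Then
$$CM^n(C)=\bigoplus_{w}T(w),$$
where $w$ runs over the words of length $n+1$.

The map from $CM^n(K)$ is the inclusion of the summand $T(K^{n+1})$. The map to $CM^n(D)$ is the projection onto $T(D^{n+1})$. Writing $L$ for the kernel of this projection, we obtain exact sequences, compatible with $\tau$ and the cofaces,
$$0\to L\to CM(C)\to CM(D)\to0,\qquad 0\to CM(K)\to L\to M\to0. \tag{1}$$
Here $M^n$ is the sum of the $T(w)$ over the *mixed* words of length $n+1$, those containing both letters.

It suffices to prove that **$(M,b)$ and $(M,b')$ are contractible.** Indeed, the cyclic bicomplex of $M$ then lies in the first quadrant and has acyclic columns, so its total complex is acyclic. The same holds for its first two columns. It also holds for the periodic complex, which is an increasing union of shifted copies of the cyclic one. Hence $CM(K)\to L$ induces an isomorphism in each theory, and the first sequence in (1) gives the required long exact sequences.

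From now on, $d$ denotes either $b$ or $b'$ on $M$.

### Step 2. The differential is triangular

Write each mixed word uniquely as
$$w=u\,D^r\,v,\qquad r\ge1,$$
where $D^r$ is its first maximal run of $D$'s. Thus $u=K^p$ with $p\ge0$, the word $v$ is empty or begins with $K$, and $u,v$ are not both empty. Every such pair $(u,v)$ occurs with every $r\geq 1$. Define
$$\operatorname{weight}(w)=(\text{number of }K\text{'s in }uv,\ \ \text{length of }uv),$$
and order weights lexicographically. The weight does not depend on $r$.

Since $K$ is a subcoalgebra, the only possible components of $\Delta$ are
$$K\to KK,\qquad D\to KK,\qquad D\to KD,\qquad D\to DK,\qquad D\to DD. \tag{2}$$
The last one is the comultiplication of the quotient $D$. Since $K$ and $D$ are $B$-submodules of $C$, the operator $\tau$ permutes the summands $T(w)$ by moving the first letter of $w$ to the end.

Expand the cofaces on $T(uD^rv)$ using (2). The first four components increase the number of $K$'s. So they raise the weight, or else give a word consisting only of $K$'s, which is zero in $M$. The component $D\to DD$ can occur in three ways.

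1. In $\partial_i$ with $i\le n$, applied to a letter of $v$. This lengthens $v$ and raises the weight.
2. In $\partial_{n+1}=\tau\partial_0$. Then $w$ begins with $D$, so $u$ is empty and $v$ begins with $K$. The resulting word is $D^r(vD)$. Again $v$ is lengthened and the weight is raised.
3. In $\partial_i$ with $i\le n$, applied to a letter of the first run. The resulting word is $uD^{r+1}v$, which has the same weight.

The terms of the third kind add up to $(-1)^p\,T(1_u\otimes\delta\otimes1_v)$. Call this operator $d_0$. We have shown that $d=d_0+d_1$, where $d_1$ strictly raises the weight and
$$(M,d_0)=\bigoplus_{(u,v)}T\bigl(u\otimes\mathrm{Bar}(D)\otimes v\bigr), \tag{3}$$
up to a shift of degree and the sign $(-1)^p$ in each summand.

### Step 3. The contraction

In each summand of (3), $u$ ends with $K$ or $v$ begins with $K$. Since $K$ is projective and $\mathrm{Bar}(D)$ is acyclic, Lemma 3 contracts $K\otimes\mathrm{Bar}(D)$ and $\mathrm{Bar}(D)\otimes K$. Tensoring with the remaining letters gives a $B$-linear contracting homotopy $s_{u,v}$ of $u\otimes\mathrm{Bar}(D)\otimes v$.

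Put $h=\bigoplus_{(u,v)}(-1)^p\,T(s_{u,v})$. Then $h$ preserves the weight and $d_0h+hd_0=1$. Therefore
$$f:=dh+hd=1+(d_1h+hd_1).$$
The operator in parentheses preserves the degree and strictly raises the weight. Each degree contains only finitely many words, so this operator is nilpotent on each $M^n$. Hence $f$ is invertible. It commutes with $d$ because $d^2=0$. Consequently
$$d\,(hf^{-1})+(hf^{-1})\,d=(dh+hd)f^{-1}=1 .$$
So $(M,d)$ is contractible, and Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

The proof is the same with the arrows reversed. We give the details.

For a right $B$-comodule $V$, now put
$$T(V)=V\,\square_B\,X=\ker\bigl(\rho_V\otimes1-1\otimes\rho_X\colon V\otimes X\to V\otimes B\otimes X\bigr).$$
This is again an additive functor. A *$B$-comodule algebra* is a right comodule $A$ with an associative colinear product $\mu$. Following [HKRS, §3], put $CM_n(A)=T(A^{\otimes n+1})$, with
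$$\tau(a^0\otimes\cdots\otimes a^n\otimes x)=a^n_{(0)}\otimes a^0\otimes\cdots\otimes a^{n-1}\otimes a^n_{(1)}x,$$
$$\partial_i=T(1^{\otimes i}\otimes\mu\otimes1^{\otimes n-1-i})\quad(0\le i<n),\qquad \partial_n=\partial_0\tau .$$
This is $\mathbb{CM}^a_*(A,B,X)$ in [KK]. The differentials are $b'=\sum_{i<n}(-1)^i\partial_i$ and $b=b'+(-1)^n\partial_n$. The homology theories come from the corresponding bicomplexes, totalized with products in the periodic case.

An algebra $I$ is *H-unital* if the complex
$$\mathrm{Bar}(I)\colon\quad\cdots\to I^{\otimes3}\to I^{\otimes 2}\to I\to0$$
is acyclic. Its differential is the alternating sum of the products of adjacent factors.

**Lemma 4.** *If $E$ is an acyclic complex of right $B$-comodules and $P$ is an injective comodule, then $P\otimes E$ and $E\otimes P$ have colinear contracting homotopies.*

*Proof.* The coaction embeds $P$ in a direct sum of copies of $B$, and this embedding splits. So we may take $P=B$. Let $E_0$ be $E$ with the trivial coaction, which is contractible. The maps
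$$B\otimes E\to B\otimes E_0,\quad g\otimes e\mapsto ge_{(1)}\otimes e_{(0)},$$
$$E\otimes B\to E_0\otimes B,\quad e\otimes g\mapsto e_{(0)}\otimes e_{(1)}g$$
are isomorphisms of complexes of comodules. Their inverses are obtained by replacing $e_{(1)}$ with $S^{-1}(e_{(1)})$ and $S(e_{(1)})$, respectively. ∎

**Step 1.** Split $A=I\oplus Q$ as a comodule. Then
$$M=\ker\bigl(CM(A)\to CM(Q)\bigr)\big/\,CM(I)$$
is the sum of the $T(w)$ over the mixed words in $I,Q$. As before, it suffices to contract $(M,d)$ for $d=b$ and $d=b'$. For the periodic theory, note that the periodic complex is the inverse limit of a surjective tower of shifted cyclic complexes, so it is acyclic when they are.

**Step 2.** Write a mixed word as $uI^rv$, where $I^r$ is the first maximal run of $I$'s. Give it the weight
$$(\text{number of }Q\text{'s in }uv,\ \ \text{length of }uv).$$
The operator $\tau$ moves the last letter to the front, because $I$ and $Q$ are subcomodules. Since $I$ is an ideal, the only possible components of $\mu$ are
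$$QQ\to Q,\qquad QQ\to I,\qquad QI\to I,\qquad IQ\to I,\qquad II\to I.$$
The first four decrease the number of $Q$'s, so they lower the weight or give zero in $M$. The last can occur in three ways.

1. Inside $v$. This shortens $v$.
2. In $\partial_n$. Then the word is $I^r(v'I)$, where $v'$ begins with $Q$, and it is sent to $I^rv'$. This also shortens $v$.
3. Inside the first run. This leaves $u$ and $v$ unchanged.

Thus $d=d_0+d_1$, where $d_1$ strictly lowers the weight and, up to shifts and signs,
$$(M,d_0)=\bigoplus_{(u,v)}T\bigl(u\otimes\mathrm{Bar}(I)\otimes v\bigr).$$

**Step 3.** In each summand, $\mathrm{Bar}(I)$ is adjacent to a factor $Q$. Lemma 4 therefore gives a weight-preserving $h$ with $d_0h+hd_0=1$. The operator $d_1h+hd_1$ strictly lowers the weight, so it is nilpotent in each degree. Hence $f=dh+hd$ is an invertible chain map, and $hf^{-1}$ contracts $(M,d)$. ∎

**Remark.** The periodic case of Theorem 1 proves Conjecture 4.14 of [KK] as printed, since that statement keeps H-counitality and drops the dimension hypothesis on $X$. The remark preceding the conjecture shows that the authors also hoped to drop H-counitality, in the manner of Cuntz and Quillen. No claim is made here about that stronger statement.
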